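# Quasi-reversibility of bullet models, one bullet at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casse gave conditions under which a bullet model with Poisson initial data, rotated by $\pi$ or by $\pi/2$, is again a bullet model. We give one short proof of both theorems. A single horizontal bullet crossing a Poisson field of vertical ones is described by a $3\times3$ array of rates. Casse's hypotheses say that this array turns over with the picture, and time reversal of a Markov jump process finishes the proof. As a by-product, we determine all stationary Poisson initial conditions with positive intensities.

## 1. Introduction

### 1.1 The model

A *parameter* is a tuple $\mathfrak p=(\lambda_0,\lambda_V,\lambda_H,\tau_V,\tau_H,p_V,p_H,p_0)$ of nonnegative numbers with
$$p_+:=1-p_V-p_H-p_0\ge 0 .$$
Vertical lines grow upward and horizontal lines grow to the right. They obey the following rules, with all random choices independent.

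- At each point of a planar Poisson process of intensity $\lambda_0$, one vertical and one horizontal line are created.
- A vertical line *splits* (emits a horizontal line and continues) at rate $\lambda_V$, and *turns* into a horizontal line at rate $\tau_V$. A horizontal line does likewise, at rates $\lambda_H$ and $\tau_H$.
- When two lines meet, only the vertical one continues with probability $p_V$, only the horizontal one with probability $p_H$, neither with probability $p_0$, and both with probability $p_+$.

A *system* $M=(\mathfrak p;\nu_H,\nu_V)$ is a parameter together with two intensities $\nu_H,\nu_V\ge0$. In an axis-parallel rectangle $R$, let horizontal lines enter through the left side and vertical lines through the bottom side, at independent Poisson processes of rates $\nu_H$ and $\nu_V$. This is the initial condition $N_{\mathrm{PPP}(\nu_H,\nu_V)}$ of [C]. Let $L_R(M)$ be the law of the resulting diagram in $R$.

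The system is *stationary* if
$$L_R(M)|_{R'}=L_{R'}(M)\qquad\text{for all rectangles }R'\subset R. \tag{1}$$
The laws $L_R(M)$ are then the restrictions of a single law $L_{\mathbb R^2}(M)$.

This agrees with the definition in [C]. Let $\mu$ be the law in the quadrant, and let $\theta_z$ restrict a diagram to $z+[0,\infty)^2$ and shift it back. Then (1) says that $\theta_z\mu=\mu$ for all $z\in[0,\infty)^2$, while [C] asks this for almost all $z$. The two are equivalent: given $z$, choose $z'$ such that the identity holds at $z'$ and $z+z'$, and then $\theta_z\mu=\theta_z\theta_{z'}\mu=\mu$.

We use four symmetries of the square:
$$s_\pi(x,y)=(-x,-y),\quad s_{\pi/2}(x,y)=(-y,x),\quad f(x,y)=(x,-y),\quad r(x,y)=(y,x).$$
For such a symmetry $g$, write
$$M\xrightarrow{\,g\,}M'\qquad\text{if}\qquad gL_R(M)=L_{gR}(M')\ \text{ for every rectangle }R.$$
If both systems are also stationary, this gives $gL_{\mathbb R^2}(M)=L_{\mathbb R^2}(M')$. In Casse's terminology, $M$ is then *$g$-quasi-reversible* and $M'$ is its *$g$-reverse*.

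Let $M^{\mathsf t}$ be $M$ with the subscripts $V$ and $H$ exchanged. The rules treat the two directions alike, so $M\xrightarrow{\,r\,}M^{\mathsf t}$.

### 1.2 The theorems

The following are the two main theorems of [C], numbered 4 and 7 there.

**Theorem A (half-turn).** *Let $\mathfrak p,\tilde{\mathfrak p}$ and $\nu_H,\nu_V\ge0$ satisfy*

- (A1) $\tilde\lambda_H+\tilde\tau_H=\lambda_H+\tau_H$, $\quad\tilde\lambda_V+\tilde\tau_V=\lambda_V+\tau_V$;
- (A2) $\tilde\lambda_0=\lambda_0=\nu_V\nu_Hp_0$, $\quad\tilde\lambda_V=\nu_Hp_V$, $\quad\tilde\lambda_H=\nu_Vp_H$;
- (A3) $\nu_V\tilde\tau_V=\nu_H\tau_H$, $\quad\nu_H\tilde\tau_H=\nu_V\tau_V$;
- (A4) $\nu_H\tilde p_V=\lambda_V$, $\quad\nu_V\tilde p_H=\lambda_H$, $\quad\tilde p_0=p_0$;
- (A5) $\tilde p_+=p_+$.

*Then $M=(\mathfrak p;\nu_H,\nu_V)$ and $\tilde M=(\tilde{\mathfrak p};\nu_H,\nu_V)$ are both stationary, and each is the $s_\pi$-reverse of the other.*

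**Theorem B (quarter-turn).** *Let $\mathfrak p,\tilde{\mathfrak p}$ and $\nu_V\ge0$ satisfy*

- (B1) $\tilde\lambda_H+\tilde\tau_H=\lambda_V+\tau_V$, $\quad\tilde\lambda_V+\tilde\tau_V=\lambda_H+\tau_H$;
- (B2) $\tilde\lambda_0=\lambda_0=\nu_V\tau_V$, $\quad\tilde\lambda_V=\nu_Vp_H$, $\quad\tilde\lambda_H=\lambda_V$;
- (B3) $\tilde\tau_V=\nu_Vp_0$, $\quad\nu_V\tilde\tau_H=\lambda_0$;
- (B4) $\nu_V\tilde p_V=\lambda_H$, $\quad\tilde p_H=p_V$, $\quad\nu_V\tilde p_0=\tau_H$;
- (B5) $\tilde p_+=p_+$.

*For any $\nu_H\ge0$, put $M=(\mathfrak p;\nu_H,\nu_V)$ and $\tilde M=(\tilde{\mathfrak p};\nu_V,\nu_H)$. Then $M\xrightarrow{s_{\pi/2}}\tilde M$. If $M$ is stationary, then so is $\tilde M$, and $\tilde M$ is the $s_{\pi/2}$-reverse of $M$.*

### 1.3 Previous proofs, and what is new

Cator and Groeneboom [CG, Theorem 3.1] treated the half-turn for Hammersley's process, by computing the adjoint of its generator. Boyer, Casse, Enriquez and Singh [BCES] proved the case $\tilde{\mathfrak p}=\mathfrak p$ of Theorem A, in the wider setting of weighted lines, by computing the density of a whole diagram.

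Casse [C] extended the density method to prove Theorems A and B. To my knowledge, this is the only previous proof of either theorem in full. It sorts diagrams into combinatorial "skeletons", builds a metric and a reference measure on the space of diagrams, and derives a density in terms of lengths and vertex counts. For each rotation, it then matches vertex types and cancels the leftover powers of $\nu_V,\nu_H$ by counting identities.

The proof below uses no skeletons, no reference measure on diagrams and no vertex counts. The only computation concerns **one horizontal line**. Its result, Lemma 1, is the new ingredient, and both symmetries can be read from it. The proof never divides by an intensity, so zero intensities need no separate treatment. Lemma 1 also gives a necessary and sufficient condition for stationarity (Theorem C), whereas [C] gives sufficient conditions.

The other ingredients are known.

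- The upward sweep appears in the non-explosion proof of [BCES] and in the simulation code of [C].
- Reversing the sweep is the strategy of [CG]. Lemma 2 is a form of Kelly's lemma [K, Theorem 1.13], and we include its proof.
- The passage from symmetry to stationarity condenses the arguments in [C].

We use without proof only textbook facts about Markov jump processes and Poisson processes. These include the marking theorem (independent marks split a Poisson process into independent Poisson processes) and the Mecke formula; see [LP, Chapters 4 and 5]. The latter says that for a Poisson process $X$ of rate $\nu$ on $(0,a)$ and measurable $F\ge0$,
$$\mathbb E\sum_{u\in X}F(u,X\setminus\{u\})=\nu\int_0^a\mathbb E\,F(u,X)\,du. \tag{2}$$

## 2. Proof of Theorems A and B

The rules are translation invariant, so we work in $R=[0,a]\times[0,b]$ and let $f$ and $s_\pi$ act about its centre. We take $a,b>0$, since on a degenerate rectangle the assertions only compare two Poisson processes of equal rate.

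### 2.1 Height as time

Sweep $R$ from bottom to top. The *state* is the finite set $X\subset(0,a)$ of positions of the vertical lines at the current height. Its initial law $\Pi$ is Poisson of rate $\nu_V$.

The state changes only at heights where a horizontal line starts. This happens by an entry, a creation, a split or a turn, at total rate
$$q(X)=\nu_H+\lambda_0a+(\lambda_V+\tau_V)|X|.$$
Follow the new line to its end. It covers an interval $S=[u,v]$ and leaves a new state $Y$ just above it. Call $(X,S,Y)$ a *jump*, and let $Q(X;dS,dY)$ be the rate of such jumps, a kernel of total mass $q(X)$. All clocks are memoryless, so the diagram is the trajectory of the Markov jump process with initial law $\Pi$ and kernel $Q$, with the intervals $S$ recorded.

This process does not explode. Indeed, each jump increases $|X|$ by at most $2$ plus a fresh Poisson variable of mean $\lambda_Ha$. Hence the successive states $X_n$ satisfy $q(X_n)=O(n)$, and $\sum_n 1/q(X_n)=\infty$ almost surely.

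### 2.2 One bullet

Define the *flux* to be the following finite measure on jumps:
$$\Phi(dX,dS,dY)=\Pi(dX)\,Q(X;dS,dY).$$

Wherever the horizontal line touches a vertical one, we see one of nine shapes. A shape at $x$ has a lower arm if $x\in X$ and an upper arm if $x\in Y$. Arrange the shapes as they lie in a window with four panes, and give each the rate in the corresponding place of the array $T$:
$$
\begin{pmatrix}\ulcorner&\top&\urcorner\\ \vdash&+&\dashv\\ \llcorner&\bot&\lrcorner\end{pmatrix},
\qquad
T=\begin{pmatrix}\nu_V\tau_V&\nu_Vp_H&\nu_Vp_0\\ \nu_V\lambda_V&\nu_Vp_+&\nu_Vp_V\\ \lambda_0&\lambda_H&\tau_H\end{pmatrix}.
$$
Each rate is the parameter of the rule that produces the shape, multiplied by $\nu_V$ if the shape has a lower arm.

The columns $\alpha,\beta,\gamma$ of $T$ correspond to the left end, the interior and the right end of the line. Regard each column as a measure on its three shapes, and write $|\cdot|$ for total mass. Define measures on left ends and on right ends by
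$$A=\nu_H\,\delta_0+du\otimes\alpha,\qquad B=\delta_a+dv\otimes\gamma .$$
The atoms are ends on the boundary of $R$, which carry no shape.

**Lemma 1.** *Under $\Phi$, the two ends of the horizontal line have the marginal measure*
$$\mathbf 1_{u<v}\;e^{-|\gamma|(v-u)}\,A\otimes B. \tag{3}$$
*Given the ends, the shapes in $(u,v)$ form a Poisson process of intensity $dx\otimes\beta$. The vertical lines outside $[u,v]$, which are common to $X$ and $Y$, form an independent Poisson process of rate $\nu_V$.*

These data determine $(X,S,Y)$, so the lemma describes $\Phi$ completely.

*Proof.* Entries and creations occur at rates $\nu_H\delta_0$ and $\lambda_0\,du$, whatever $X$ is. Splits and turns occur at each $u\in X$ at rates $\lambda_V$ and $\tau_V$. By (2), the left end therefore has marginal $A$, and given the left end, $X\setminus\{u\}$ has law $\Pi$. The vertical lines to the left of $u$ are untouched.

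On $(u,a)$, mark each point of $X$ in advance with the outcome that a collision there would have. Add the points at which the split and turn clocks of the horizontal line would ring. By the marking theorem, we obtain two Poisson processes of shapes, of intensities $dx\otimes\beta$ and $dx\otimes\gamma$. They are independent of each other and of $X\cap(0,u)$.

The line passes through the points of the $\beta$-process. It stops at the first point of the $\gamma$-process, or at $a$ if there is none. This gives (3) and the law of the shapes in $(u,v)$. Given the right end, the two processes on $(v,a)$ keep their law and are independent of everything to the left. So $X\cap(v,a)$, which is untouched, is an independent Poisson process of rate $\nu_V$. ∎

### 2.3 Time reversal

The flip $f$ and the half-turn $s_\pi$ both reverse time. They act on jumps by
$$f(X,S,Y)=(Y,S,X),\qquad s_\pi(X,S,Y)=(a-Y,\ a-S,\ a-X).$$
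Each of them permutes the nine shapes exactly as it permutes the nine places of the array.

**Lemma 2.** *Let $g\in\{f,s_\pi\}$, and let $M,M'$ be systems with the same $\nu_V$. If $q'=q$ and $\Phi'=g\Phi$ for every width $a$, then $M\xrightarrow{\,g\,}M'$.*

*Proof.* Let $Q^*=Q'$ if $g=f$. If $g=s_\pi$, let $Q^*$ be $Q'$ conjugated by the mirror map $x\mapsto a-x$, which preserves $\Pi$ and $q$. Then $gL_R(M')$ is generated from the top down, with initial law $\Pi$, kernel $Q^*$ and total rate $q$. Since $g$ is an involution, we must show that this law is $L_R(M)$. The hypothesis $\Phi=g\Phi'$ reads
$$\Pi(dX)\,Q(X;dS,dY)=\Pi(dY)\,Q^*(Y;dS,dX). \tag{4}$$

Under $L_R(M)$, the trajectories with exactly $n\ge0$ jumps, at heights $y_1<\dots<y_n$, have the measure
$$\Pi(dX_0)\prod_{i=1}^nQ(X_{i-1};dS_i,dX_i)\ \cdot\ \prod_{i=0}^n e^{-q(X_i)(y_{i+1}-y_i)}\,dy_1\cdots dy_n,$$
where $y_0=0$ and $y_{n+1}=b$. Applying (4) for $i=1,\dots,n$ in turn changes the part before the dot into
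$$\Pi(dX_n)\prod_{i=1}^nQ^*(X_i;dS_i,dX_{i-1}).$$
The part after the dot is the same in both directions of time. We have thus obtained the corresponding measure for the downward process. Sum over $n$. ∎

### 2.4 The two rotations

**The quarter-turn.** Assume (B1)–(B5) and put $M'=\tilde M^{\mathsf t}$. This system has the same boundary intensities as $M$, and $q'=q$ by (B1) and (B2). By (B2)–(B5), its array is
$$
T'=\begin{pmatrix}\nu_V\tilde\tau_H&\nu_V\tilde p_V&\nu_V\tilde p_0\\ \nu_V\tilde\lambda_H&\nu_V\tilde p_+&\nu_V\tilde p_H\\ \tilde\lambda_0&\tilde\lambda_V&\tilde\tau_V\end{pmatrix}
=\begin{pmatrix}\lambda_0&\lambda_H&\tau_H\\ \nu_V\lambda_V&\nu_Vp_+&\nu_Vp_V\\ \nu_V\tau_V&\nu_Vp_H&\nu_Vp_0\end{pmatrix}.
$$
This is $T$ upside down, so $\Phi'=f\Phi$ by Lemma 1. Lemma 2 now gives
$$M\xrightarrow{\,f\,}\tilde M^{\mathsf t}\xrightarrow{\,r\,}\tilde M. \tag{5}$$
Since $r\circ f=s_{\pi/2}$, we have $M\xrightarrow{s_{\pi/2}}\tilde M$.

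**The half-turn.** Assume (A1)–(A5). Then $\tilde q=q$ by (A1) and (A2). Write a bar for a column read in reverse order. By (A2)–(A5),
$$
\begin{aligned}
\tilde\alpha&=(\nu_H\tau_H,\ \nu_H\nu_Vp_V,\ \nu_H\nu_Vp_0)=\nu_H\bar\gamma,\\
\tilde\beta&=(\lambda_H,\ \nu_Vp_+,\ \nu_Vp_H)=\bar\beta,\\
\nu_H\tilde\gamma&=(\lambda_0,\ \nu_V\lambda_V,\ \nu_V\tau_V)=\bar\alpha .
\end{aligned}
$$
Hence $\tilde A=\nu_H\,s_\pi B$ and $\nu_H\tilde B=s_\pi A$, so
$$\tilde A\otimes\tilde B=s_\pi B\otimes s_\pi A.$$
Also $|\beta|+|\gamma|=\nu_V+\lambda_H+\tau_H$, so (A1) and $|\tilde\beta|=|\beta|$ give $|\tilde\gamma|=|\gamma|$. The half-turn exchanges the two ends of the line and preserves its length. Therefore $\tilde\Phi=s_\pi\Phi$ by Lemma 1, and $M\xrightarrow{s_\pi}\tilde M$ by Lemma 2.

### 2.5 Stationarity

Call a side (top, bottom, left or right) *movable* for a system if (1) holds whenever $R'$ is obtained from $R$ by moving that side inward. A system is stationary exactly when all four sides are movable. The top and right sides are always movable, because lines only grow upward and to the right. Finally, if $M\xrightarrow{\,g\,}M'$, then $g$ carries the movable sides of $M$ onto those of $M'$.

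In Theorem A, $s_\pi$ exchanges top with bottom and right with left, so both systems are stationary. In Theorem B, if all four sides are movable for $M$, then all four are movable for $\tilde M$. In both cases, the identities on rectangles then give the identities of whole-plane laws. This proves Theorems A and B. ∎

## 3. A by-product: the Poisson stationary measures

This section is not needed for the proof above. It decides, for positive intensities, the stationarity hypothesis in Theorem B. Put
$$
\begin{aligned}
D&=\lambda_H+\tau_H-\nu_V(p_H+p_0), & E&=\nu_V\tau_V-\lambda_0,\\
D^{\mathsf t}&=\lambda_V+\tau_V-\nu_H(p_V+p_0), & E^{\mathsf t}&=\nu_H\tau_H-\lambda_0 .
\end{aligned}
$$

**Theorem C.** *A system $M$ with $\nu_H,\nu_V>0$ is stationary if and only if at least one of the following holds:*

- (I) $\lambda_0=\nu_V\nu_Hp_0$, $\quad\nu_HD=E$, $\quad\nu_VD^{\mathsf t}=E^{\mathsf t}$;
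- (II) $D=E=D^{\mathsf t}=E^{\mathsf t}=0$.

*Proof of sufficiency.* In case (I), the last two equations become
$$\nu_H(\lambda_H+\tau_H)=\nu_V\nu_Hp_H+\nu_V\tau_V,\qquad \nu_V(\lambda_V+\tau_V)=\nu_V\nu_Hp_V+\nu_H\tau_H .$$
Define $\tilde{\mathfrak p}$ by (A2)–(A4). The two displayed equations are (A1). Their sum gives (A5), which also shows that $\tilde{\mathfrak p}$ is a valid parameter. So $M$ is stationary by Theorem A.

In case (II), define $\tilde{\mathfrak p}$ by (B2)–(B4). Then $D=E=0$ gives all of (B1)–(B5). By the first arrow in (5), the bottom side is movable for $M$. The same argument applied to $M^{\mathsf t}$ shows that the left side is movable for $M$.

*Proof of necessity.* If $M$ is stationary, the state has law $\Pi$ at every height. The expected number of jumps in any set $G$ up to height $b$ is then $b\,\Phi(G)<\infty$. The numbers of jumps with $X=\varnothing$ and with $Y=\varnothing$ differ by at most one. Letting $b\to\infty$, we obtain, for every width $a$,
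$$\Phi(Y=\varnothing)=\Phi(X=\varnothing)=e^{-\nu_Va}(\nu_H+\lambda_0a). \tag{6}$$

Now $Y=\varnothing$ means that no shape has an upper arm and no vertical line lies outside $[u,v]$. Put
$$c=|\gamma|+\nu_Vp_++\lambda_H-\nu_V=D+\nu_Vp_0,\qquad w(v)=\nu_He^{-cv}+\nu_V\tau_V\int_0^ve^{-c(v-u)}\,du .$$
By Lemma 1, equation (6) reads
$$w(a)+\nu_Vp_0\int_0^aw(v)\,dv=\nu_H+\lambda_0a .$$
Differentiate in $a$ and use $w'=\nu_V\tau_V-cw$. This gives $D\,w(a)=E$ for all $a>0$, and hence $\nu_HD=E$ on letting $a\to0$. If $D\neq0$, then $w$ is constant, so
$$0=w'(0)=\nu_V\tau_V-c\,\nu_H=\lambda_0-\nu_V\nu_Hp_0 .$$

Thus $\nu_HD=E$ always, and $D=E=0$ unless $\lambda_0=\nu_V\nu_Hp_0$. The same reasoning applies to the stationary system $M^{\mathsf t}$. So (I) holds if $\lambda_0=\nu_V\nu_Hp_0$, and (II) holds otherwise. ∎

For example, take the colliding bullet model with creations, $\mathfrak p=(0,1,1,0,0,0,0,1)$. Condition (I) fails, and (II) says $\nu_H=\nu_V=1$. This recovers the stationary measure found in [C], and shows that no other pair of positive intensities is stationary.
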